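\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\DeclareMathOperator{\dir}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\nn}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\tm}{\widetilde m}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Sharp uniqueness, blow-up and non-uniqueness for magneto-viscoelastic flows with Landau--Lifshitz--Gilbert dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We settle the uniqueness problem on the two-dimensional torus for the system that couples the Navier--Stokes equations with a deformation gradient and the Landau--Lifshitz--Gilbert equation. For every datum of finite energy there is exactly one weak solution whose exchange energy never jumps up by $4\pi$ or more, and the constant $4\pi$ is optimal. The energy inequality does not suffice: there are smooth data, with the material undeformed and at rest, whose solution blows up in finite time and which admit two different Leray--Hopf solutions. This holds for all positive viscosities and damping constants and for every precession constant. The proofs use neither symmetry nor gluing. They rest on a relative energy in the presence of one bubble and on the fundamental group of $SO(3)$.
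\end{abstract}

\begin{center}\small\textbf{Keywords}\\
Magnetoelasticity, Landau--Lifshitz--Gilbert equation, weak solution, uniqueness, finite-time blow-up, reverse bubbling
\end{center}

\section{Introduction}

In a magnetoelastic material the flow carries the magnetization, and the magnetization exerts a stress on the flow. We consider the model of \cite{BFLS} on $\T^2=\R^2/2\pi\mathbb Z^2$, with elastic energy $\frac12|F|^2$ and no external field. The velocity $v\in\R^2$, the deformation gradient $F\in\R^{2\times2}$ and the magnetization $M\in\Sp$ satisfy
\begin{align}
v_t+(v\cdot\nn)v+\nn p+\dir(\nn^{\rm T}\!M\,\nn M)-\dir(FF^{\rm T})&=\nu\Delta v,\qquad \dir v=0,\label{e1}\\
F_t+(v\cdot\nn)F-\nn v\,F&=\kappa\Delta F,\label{e2}\\
M_t+(v\cdot\nn)M&=\alpha\,\tau(M)-\beta\,M\times\tau(M),\label{e3}
\end{align}
where $\tau(M):=\Delta M+|\nn M|^2M$. The constants $\nu,\kappa,\alpha>0$ and $\beta\in\R$ are arbitrary. Equation \eqref{e3} is the convected Landau--Lifshitz--Gilbert (LLG) equation.

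Schl\"omerkemper and \v Zabensk\'y \cite{SZ} studied the variant in which \eqref{e3} is replaced by a Ginzburg--Landau gradient flow. They found that it behaves like the Navier--Stokes equations; in particular, its weak solutions are unique in two dimensions. They left open what happens for the LLG equation. Large-data existence and weak-strong uniqueness were later obtained in \cite{KKS}. De Anna, Kortum and Schl\"omerkemper \cite{DKS} constructed solutions that are smooth except at isolated times, and proved uniqueness among solutions with square integrable $\nn^2M$ between those times. The energy, however, controls only $\tau(M)$. To our knowledge it has remained unknown whether solutions in the energy class are unique, and whether singular times occur at all.

We answer both questions. Singularities occur, and the two-dimensional theorem of \cite{SZ} is false for the LLG model, even for smooth data and under the energy inequality (Theorem~\ref{blow}). Uniqueness is restored by forbidding upward jumps of the exchange energy of size $4\pi$ or more (Theorem~\ref{uniq}), and jumps of size exactly $4\pi$ destroy it (Theorem~\ref{sharp}).

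The closest earlier results concern special cases. For the harmonic map flow, Struwe \cite{Struwe} constructed the almost smooth solution, and Freire \cite{Freire}, extending work of Rivi\`ere, proved that it is the only one with non-increasing energy. Equivariant solutions in which a bubble is re-inserted were found in \cite{BDH,Topping02}. Topping \cite{Topping02} conjectured that uniqueness holds as long as upward jumps stay below the energy of one bubble. Rupflin \cite{Rupflin} proved this when the energy has locally finite variation. Our argument removes that assumption (Remark~\ref{topp}). For nematic liquid crystals, uniqueness in Struwe's class is proved in \cite{LW,LTX}.

Blow-up in two dimensions is known for the harmonic map flow \cite{CDY,DPW}, for the nematic flow \cite{LLWWZ}, and, by a long gluing construction of Wei, Zhang and Zhou \cite{WZZ}, for the LLG equation on $\R^2$ without a fluid. The constructions with gluing give precise rates, which ours does not. Van den Berg and Williams \cite{BW} argued formally and numerically that nearby solutions miss the singularity and re-expand the bubble. This picture guided our proof, and Theorem~\ref{blow}(ii) confirms a weak form of it.

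Our method is to compare a solution carrying one small bubble with a smooth solution carrying none, by a relative energy from which $4\pi$ has been subtracted. A suitably oriented bubble makes this quantity negative, as in the static arguments of Brezis and Coron \cite{BC} and Jost \cite{Jost}. A bubble that is not extremely small forces dissipation; this is a form of the repulsion effect discovered by Topping \cite{Topping04}. From these two facts we derive an alternative: the bubble either expands to a definite size or the solution blows up. Expansion is possible only in a contractible set of orientations. Hence a non-contractible loop of initial bubbles contains one that blows up.

Section~\ref{s2} states the results and Section~\ref{s3} proves uniqueness. Section~\ref{s4} develops the relative energy, which is applied in Sections~\ref{s5} and~\ref{s6}. Appendix~\ref{sA} collects standard facts on smooth solutions, and Appendix~\ref{sB} proves the existence theorem.

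\section{The result}\label{s2}

We write $\|\cdot\|_q$ for the norm of $L^q(\T^2)$ and $U=(v,F,M)$. The constants $c,C>0$ may change from line to line. For any $\R^3$-valued map let $E(M):=\frac12\|\nn M\|_2^2$, and put
\[
\cE(U):=\tfrac12\|v\|_2^2+\tfrac12\|F\|_2^2+E(M),\qquad
\cD(U):=\nu\|\nn v\|_2^2+\kappa\|\nn F\|_2^2+\alpha\|\tau(M)\|_2^2 .
\]
Smooth solutions satisfy $\frac{d}{dt}\cE(U)=-\cD(U)$. The energy space $\mathcal V$ consists of all $U\in L^2\times L^2\times H^1$ with $\dir v=0$ and $|M|=1$.

\begin{df}
A \emph{weak solution} on $[0,T]$ is a weakly continuous map $U:[0,T]\to\mathcal V$ such that $\nn v,\nn F,\tau(M)\in L^2((0,T)\times\T^2)$ and \eqref{e1}--\eqref{e3} hold in the sense of distributions, \eqref{e1} with solenoidal test functions. It is a \emph{Leray--Hopf solution} if also
\[
\cE(U(t))+\int_0^t\cD(U)\,ds\le\cE(U(0))\qquad\text{for all }t\in[0,T].
\]
Solutions on $[0,\infty)$ are those that are solutions on every $[0,T]$.
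\end{df}

The following existence statement is essentially that of \cite{DKS}. We prove it in Appendix~\ref{sB} in the form we need.

\begin{thm}\label{exist}
For every $U_0\in\mathcal V$ there are a Leray--Hopf solution $U$ on $[0,\infty)$ with $U(0)=U_0$ and times $0=T_0<\dots<T_n<T_{n+1}=\infty$, $n\ge0$, with the following properties. The solution is smooth on each $(T_j,T_{j+1})$. On each $[T_j,T_{j+1})$ it is strongly continuous and satisfies the energy equality. Moreover,
\begin{equation}\label{drop}
\lim_{t\uparrow T_j}\cE(U(t))\ge\cE(U(T_j))+4\pi,\qquad j=1,\dots,n.
\end{equation}
\end{thm}

We call it the \emph{Struwe solution}. Our first result requires no energy inequality.

\begin{thm}\label{uniq}
A weak solution on $[0,T]$ is the Struwe solution with the same datum if and only if
\begin{equation}\label{jump}
\limsup_{s\downarrow t}E(M(s))<E(M(t))+4\pi\qquad\text{for every }t\in[0,T).
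\end{equation}
In particular, weak solutions with non-increasing energy $\cE$ are unique, and all Leray--Hopf solutions with the same datum coincide on $[0,T_1]$.
\end{thm}

The strict inequality in \eqref{jump} cannot be relaxed.

\begin{thm}\label{sharp}
Let $U_0\in\mathcal V$ be smooth and let $\partial_1M_0+M_0\times\partial_2M_0$ vanish nowhere. Then there is a weak solution on $[0,\infty)$ with datum $U_0$ that satisfies \eqref{jump} for every $t>0$, while
\[
\lim_{s\downarrow0}E(M(s))=E(M_0)+4\pi .
\]
\end{thm}

The hypothesis holds for the stationary helical state
\[
U_*:=(0,{\rm Id},N_*),\qquad N_*(x):=(\cos x_1,\sin x_1,0),
\]
and for all smooth data near it. Our last result concerns Leray--Hopf solutions.

\begin{thm}\label{blow}
For every $\e>0$ there is $M_0\in C^\infty(\T^2;\Sp)$ such that the following holds for the datum $U_0=(0,{\rm Id},M_0)$.
\begin{enumerate}
\item[(i)] The smooth solution blows up at a time $T_1\le\e$, and $\limsup_{t\uparrow T_1}\|\nn M(t)\|_\infty=\infty$.
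\item[(ii)] There is a Leray--Hopf solution on $[0,\infty)$ that differs from the Struwe solution. The two already differ on an interval $[0,t_1]$, on which the new solution is a weak limit of smooth solutions whose data converge to $U_0$ in $C^\infty$.
\end{enumerate}
\end{thm}

\begin{rem}
By (ii), the Struwe solution does not depend continuously on the data. All proofs apply, with the terms in $v$ and $F$ deleted, to the LLG equation alone. They also apply with ${\rm Id}$ replaced by $0$, which for $\beta=0$ gives the simplified Ericksen--Leslie system. Extending the solutions trivially in $x_3$ carries the blow-up and the non-uniqueness over to $\T^3$. We do not treat domains with boundary.
\end{rem}

Besides classical inequalities, we use three known results. Let
\[
\Phi(y):=\frac{(2y_1,\,-2y_2,\,|y|^2-1)}{1+|y|^2},\qquad y\in\R^2,
\]
be the standard bubble. It has degree one and energy $4\pi$.
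\begin{enumerate}
\item[(R1)] An $H^1$ map from a closed surface to a closed manifold whose tension field is in $L^2$ belongs to $H^2$; see \cite{Rupflin,ST}.
\item[(R2)] A non-constant harmonic map $\R^2\to\Sp$ of finite energy extends to a harmonic sphere and has energy at least $4\pi$; see \cite{SU}.
\item[(R3)] Every $P:\R^2\to\Sp$ of finite energy and degree one satisfies, by \cite{BMS},
\[
\inf\big\{\|\nn(P-O\Phi((\cdot-x_0)/\lambda))\|_{L^2(\R^2)}^2:\ O\in SO(3),\ x_0\in\R^2,\ \lambda>0\big\}\le C(E(P)-4\pi).
\]
\end{enumerate}

\section{Uniqueness below the threshold}\label{s3}

The first lemma shows that the tension controls all second derivatives as long as there is no room for a bubble.

\begin{lem}\label{H2}
Let $\mathcal N\subset H^1(\T^2;\R^3)$ be compact and let $\eta>0$. There is $C$ such that
\[
\|\nn^2M\|_2\le C(1+\|\tau(M)\|_2)
\]
for all $M\in H^1(\T^2;\Sp)$ with $\tau(M)\in L^2$ and $E(M-N)\le4\pi-\eta$ for some $N\in\mathcal N$.
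\end{lem}

\begin{proof}
These maps are bounded in $H^1$ and lie in $H^2$ by (R1). We have $\|\nn^2M\|_2^2=\|\tau(M)\|_2^2+\|\nn M\|_4^4$ and, by the localized Ladyzhenskaya inequality \cite{Struwe},
\[
\|\nn M\|_4^4\le C\sup_x\int_{B_r(x)}|\nn M|^2\ \big(\|\nn^2M\|_2^2+r^{-2}\|\nn M\|_2^2\big),\qquad 0<r\le1 .
\]
Fix a small $\e_1>0$, and let $r(M)$ be the largest $r\le1$ for which the supremum is at most $\e_1$. Then
\begin{equation}\label{rM}
\|\nn^2M\|_2\le C\big(\|\tau(M)\|_2+1/r(M)\big).
\end{equation}
If the lemma is false, there are $M_k,N_k$ as in the statement with $r_k(1+\|\tau(M_k)\|_2)\to0$, where $r_k:=r(M_k)$. Choose $x_k$ with $\int_{B_{r_k}(x_k)}|\nn M_k|^2=\e_1$. By \eqref{rM} the maps $M_k(x_k+r_k\,\cdot)$ are bounded in $H^2_{\rm loc}(\R^2)$, and their tensions tend to zero in $L^2$. A subsequence converges in $H^1_{\rm loc}$ to a non-constant harmonic map of finite energy. The functions $|\nn N_k|^2$ are equi-integrable, so (R2) gives $\liminf E(M_k-N_k)\ge4\pi$. This is a contradiction.
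\end{proof}

The next lemma is known in essence \cite{DKS}. As in \cite{LTX,DKS}, we estimate the difference one derivative below the energy.

\begin{lem}\label{reg}
Let $(v,F,M)$ and $(u,B,N)$ be weak solutions on $[t_0,t_1]$ that agree at $t_0$. If $\nn^2M$ and $\nn^2N$ lie in $L^2((t_0,t_1)\times\T^2)$, the solutions coincide.
\end{lem}

\begin{proof}
Put $w:=v-u$, $H:=F-B$, $m:=M-N$ and $\Lambda:=(1-\Delta)^{-1}$. Let
\[
Y:=\|w\|_{H^{-1}}^2+\|H\|_{H^{-1}}^2+\|m\|_2^2,\qquad Z:=\|w\|_2^2+\|H\|_2^2+\|m\|_{H^1}^2 .
\]
The function $g:=|v|+|u|+|F|+|B|+|\nn M|+|\nn N|$ lies in $L^4$ of space-time. We may therefore test the differences of the equations with $\Lambda w$, $\Lambda H$ and $m$. We write $M\times\tau(M)=\dir(M\times\nn M)$, use $(M\times\nn m):\nn m=0$, and integrate by parts in the term $\nn w\,F$. This gives
\begin{align*}
Y'+cZ\le CY&+C\int g\,(|w|+|H|+|\nn m|)(|\nn\Lambda w|+|\nn\Lambda H|+|m|)\\
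&+C\int g^2|m|^2+C\int(|w||\nn F|+|H||\nn u|)|\Lambda H| .
\end{align*}
The $L^4$ norms of $\nn\Lambda w$, $\nn\Lambda H$ and $m$ are at most $C(YZ)^{1/4}$. Since $\|H\|_2$ is bounded, the Brezis--Gallou\"et inequality gives $\|\Lambda H\|_\infty^2\le CY\log(e+1/Y)$. By Young's inequality,
\[
Y'\le C\big(1+\|g\|_4^4+\|\nn F\|_2^2+\|\nn u\|_2^2\big)\,Y\log(e+1/Y).
\]
Osgood's lemma yields $Y=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq}]
The Struwe solution is strongly right continuous, so it satisfies \eqref{jump}. Conversely, take two weak solutions with the same datum that satisfy \eqref{jump}. Let $t_0$ be the largest time such that they agree on $[0,t_0]$, and suppose $t_0<T$. For each of them, weak continuity gives
\begin{equation}\label{split}
E(M(s)-M(t_0))=E(M(s))-E(M(t_0))+o(1)\qquad\text{as }s\to t_0 .
\end{equation}
Hence Lemma~\ref{H2} applies with $\mathcal N=\{M(t_0)\}$ for a.e.\ $s$ in some interval $(t_0,t_1)$. Thus $\nn^2M\in L^2((t_0,t_1)\times\T^2)$ for both solutions, and Lemma~\ref{reg} contradicts the choice of $t_0$.

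By weak lower semicontinuity of $\|v\|_2$ and $\|F\|_2$, condition \eqref{jump} holds at $t_0$ whenever $\cE(U(s))\le\cE(U(t_0))$ for $s>t_0$. This covers solutions with non-increasing energy. It also covers a Leray--Hopf solution that agrees with the Struwe solution on $[0,t_0]$ with $t_0<T_1$, because the energy equality holds up to $t_0$.
\end{proof}

\begin{rem}[Topping's conjecture]\label{topp}
Consider the harmonic map flow from a closed surface to a closed manifold. Let $\e^*$ be the infimum of the energies of non-constant harmonic spheres in the target. Then \emph{two weak solutions of class $H^1$ in space-time, with finite energy at each time and the same datum, coincide if both satisfy \eqref{jump} with $\e^*$ in place of $4\pi$.} Indeed, the proof of Lemma~\ref{H2} goes through with $\e^*$, once its first identity is replaced by $\|\nn^2M\|_2^2\le C(\|\tau(M)\|_2^2+\|\nn M\|_4^4+\|\nn M\|_2^2)$. In Lemma~\ref{reg} the difference of the nonlinearities is still bounded by $C(g|\nn m|+g^2|m|)$. Finally, such solutions are continuous in $L^2$, so \eqref{jump} gives \eqref{split} as $s\downarrow t_0$.
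\end{rem}

\section{Solutions with one bubble}\label{s4}

For smooth $M:\T^2\to\Sp$ let $\nn^\perp=(-\partial_2,\partial_1)$ and $\Psi(M):=\nn M-M\times\nn^\perp M$. The two components of $\Psi(M)$ are
\[
\psi_1=\partial_1M+M\times\partial_2M,\qquad \psi_2=-M\times\psi_1 .
\]
With $J:=M\cdot(\partial_1M\times\partial_2M)$ we have $|\psi_1|^2=|\nn M|^2-2J$ and $\partial_1M\times\partial_2M=JM$. Hence
\begin{gather}
E(M)=\tfrac14\|\Psi(M)\|_2^2+4\pi\deg M,\label{bog}\\
\partial_1\psi_1+\partial_2\psi_2=\tau(M)-|\psi_1|^2M,\qquad \partial_1\psi_2-\partial_2\psi_1=-M\times\tau(M).\label{divcurl}
\end{gather}
Note that $\Psi(\Phi)=0$.

Fix $A\ge1$. A smooth state $\bar U=(u,B,N)\in\mathcal V$ is called \emph{admissible} if
\[
\|u\|_{C^1}+\|B\|_{C^1}+\|N\|_{C^4}\le A,\qquad a:=|\psi_1(N)|\ge1/A .
\]
From now on, constants depend only on $A$ and on $\nu,\kappa,\alpha,\beta$. Put $f_1:=\psi_1(N)/a$ and $f_2:=N\times f_1$, so that $\psi_2(N)=-af_2$. Let $R:\T^2\to SO(3)$ have the columns $f_1,f_2,N$.

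Let $U=(v,F,M)\in\mathcal V$ be a smooth state with $\deg M=\deg N+1$. We set
\begin{gather*}
w:=v-u,\quad H:=F-B,\quad m:=M-N,\quad \chi:=\Psi(M)-\Psi(N),\quad \xi:=\tau(M)-\tau(N),\\
P:=R^{\rm T}M,\qquad \tm:=R^{\rm T}m=P-e_3 .
\end{gather*}
Then $\deg P=1$, $\tm_3=N\cdot m=-\frac12|m|^2$ and $\nn\tm=R^{\rm T}\nn m+O(|m|)$. Moreover,
\begin{equation}\label{chi}
\chi=Lm-m\times\nn^\perp m,\qquad Lm:=\nn m-N\times\nn^\perp m-m\times\nn^\perp N .
\end{equation}
The quantities we follow are
\begin{align*}
X&:=\|w\|_2^2+\|H\|_2^2+\|\chi\|_2^2+\|m\|_2^2,& D&:=\|\nn w\|_2^2+\|\nn H\|_2^2+\|\xi\|_2^2,\\
\cG&:=\tfrac12\|w\|_2^2+\tfrac12\|H\|_2^2+E(m)-4\pi+K\|m\|_2^2,& \ell&:=\|m\|_8^4 ,
\end{align*}
with $K$ fixed below. Here $X$ measures the distance from $\bar U$ and barely sees the bubble, while $\ell$ plays the role of the bubble's radius. By \eqref{bog},
\begin{equation}\label{Ediff}
E(M)-E(N)-4\pi=\tfrac14\|\chi\|_2^2+\tfrac12\int\Psi(N):\chi .
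\end{equation}

\begin{lem}\label{static}
There are $q,K>0$ such that $X\le q$ implies
\begin{gather}
\Big|E(m)-4\pi-\tfrac14\|\chi\|_2^2-I\Big|\le(K-1)\|m\|_2^2,\qquad I:=-\frac12\int a|\tm|^2(\partial_1\tm_1-\partial_2\tm_2),\label{expand}\\
\|m\|_{W^{1,4/3}}^2\le C(X+\ell),\label{W43}\\
cX-C\ell\le\cG\le C(X+\ell),\label{coer}\\
\|\chi\|_{H^1}^2\le C(X+D),\label{chiH1}\\
\ell\le C\min\{\|m\|_2,\ (X+D)^2\}.\label{rep}
\end{gather}
\end{lem}

\begin{proof}
We have $E(m)=E(M)-E(N)+\int\Delta N\cdot m$. Insert \eqref{Ediff} and \eqref{chi}. The relation $\psi_2=-N\times\psi_1$ gives
\[
\tfrac12\Psi(N):(\nn m-N\times\nn^\perp m)=\Psi(N):\nn m .
\]
By \eqref{divcurl}, the integral of this term plus $\int\Delta N\cdot m$ equals $\int(a^2-|\nn N|^2)N\cdot m$. The term $\Psi(N):(m\times\nn^\perp N)$ is also a bounded multiple of $N\cdot m$. So all terms linear in $m$ are $O(\|m\|_2^2)$. The remaining term is
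\[
-\frac12\int\Psi(N):(m\times\nn^\perp m)=\frac12\int a\big[(\tm\times\partial_2\tm)_1+(\tm\times\partial_1\tm)_2\big]+O(\|m\|_2^2).
\]
The bracket equals $\tm_2\partial_2\tm_3-\tm_3\partial_2\tm_2+\tm_3\partial_1\tm_1-\tm_1\partial_1\tm_3$. Integrating its first and last terms by parts, we obtain \eqref{expand}, which fixes $K$. Since $|I|\le C\|m\|_2\|\nn\tm\|_2$, it follows that $\|\nn m\|_2\le C$.

The first two components of $R^{\rm T}\chi_1$ show that
\[
|\partial_1\tm_1-\partial_2\tm_2|+|\partial_1\tm_2+\partial_2\tm_1|\le C(|\chi|+|\tm|+|\tm||\nn\tm|).
\]
Also $|\nn\tm_3|\le|\tm||\nn\tm|$. The $L^{4/3}$ estimate for the Cauchy--Riemann operator gives
\begin{equation}\label{CZ}
\|\tm\|_{W^{1,4/3}}\le C\big(\|\chi\|_2+\|m\|_2+\big\||\tm||\nn\tm|\big\|_{4/3}\big).
\end{equation}
For any $\e>0$, the last norm is at most $\e\|\nn\tm\|_{4/3}+\e^{-1}\|m\|_8^2\|\nn\tm\|_2$. This proves \eqref{W43}. Consequently
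\[
|I|\le C\|m\|_8^2\|\nn\tm\|_{4/3}\le\tfrac18X+C\ell ,
\]
and \eqref{coer} follows from \eqref{expand}.

Subtracting the identities \eqref{divcurl} for $M$ and $N$, we find
\[
\|\nn\chi\|_2\le C\big(\|\xi\|_2+\|m\|_2+\|\chi\|_2+\|\chi\|_4^2\big).
\]
As $\|\chi\|_4^2\le C\sqrt q\,\|\chi\|_{H^1}$, this gives \eqref{chiH1} for small $q$.

The bound $\ell\le8\|m\|_2$ holds because $|m|\le2$. For the other bound, observe that $\Psi(M)$ is orthogonal to $M$. Hence $\chi_1\cdot M=-aP_1$ and $\chi_2\cdot M=aP_2$, so that
\[
|(P_1,P_2)|\le A|\chi|\qquad\text{pointwise}.
\]
Thus $|m|\le C|\chi|$ where $P_3>0$. To treat the rest, take a Lipschitz function $g$ with $g=1$ on $[-1,0]$ and $g=0$ on $[\frac12,1]$. The support of $g(P_3)$ has measure at most $\|m\|_2^2\le q$. The Sobolev inequality therefore gives
\[
|\{P_3\le0\}|\le C\|\nn g(P_3)\|_1^2\le C\|\nn P\|_2^2\,|\{0<P_3<\tfrac12\}|\le C\|\chi\|_8^8 .
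\]
So $\ell\le C\|\chi\|_8^4$, and \eqref{chiH1} completes the proof.
\end{proof}

\begin{lem}\label{dyn}
Let $U$ and $\bar U$ be smooth solutions, with $\bar U$ admissible and $\deg M=\deg N+1$. After decreasing $q$, at all times at which $X\le q$ we have
\begin{equation}\label{ode}
\cG'+c(X+D)\le C\cG,\qquad \frac{d}{dt}\|m\|_2^2\le C\|m\|_2\sqrt{X+D}.
\end{equation}
\end{lem}

\begin{proof}
Let $\Gamma_M$ and $\Gamma_N$ be the right-hand sides of \eqref{e3} for the two solutions. Then
\[
m_t+(v\cdot\nn)m+(w\cdot\nn)N=\Gamma:=\Gamma_M-\Gamma_N=\alpha\xi-\beta M\times\xi-\beta m\times\tau(N).
\]
Testing with $m$ gives the second inequality. Next, test the three difference equations with $w$, $H$ and $-\Delta m$, and add. The terms $\pm\int\nn w:HF^{\rm T}$ cancel, and so do the terms $\pm\int((w\cdot\nn)M)\cdot\Delta m$. What remains is
\[
\frac{d}{dt}\Big(\tfrac12\|w\|_2^2+\tfrac12\|H\|_2^2+E(m)\Big)+\nu\|\nn w\|_2^2+\kappa\|\nn H\|_2^2=I_0+I_1+I_2,
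\]
where
\begin{align*}
I_0&:=\int\big(-((w\cdot\nn)u)\cdot w-((w\cdot\nn)B):H+\nn u\,H:H-\nn w:BH^{\rm T}+((w\cdot\nn)\Delta N)\cdot m\big),\\
I_1&:=\int\Delta m\cdot(u\cdot\nn)m=-\int\nn u:\nn^{\rm T}\!m\,\nn m,\qquad I_2:=-\int\Delta m\cdot\Gamma .
\end{align*}
Clearly $|I_0|\le C(X+\sqrt{XD})$.

The terms $I_1$ and $I_2$ contain $|\nn m|^2$, whose integral is not small. We use that $m$ is almost holomorphic. Let $h_i$ be the part of $\partial_im$ orthogonal to $M$. Since $M\cdot\partial_im=-m\cdot\partial_iN$, we have $h_i=\partial_im+O(|m|)$. By \eqref{chi}, $\varrho:=h_1+M\times h_2$ is $O(|\chi|+|m|)$. Moreover,
\[
|h_1|^2-|h_2|^2=\varrho\cdot(h_1-M\times h_2),\quad h_1\cdot h_2=\varrho\cdot h_2,\quad (|h_1|^2+|h_2|^2)M=2h_1\times h_2+|\varrho|^2M .
\]
Put $\Sigma:=|\chi|^2+|m|^2+(|\chi|+|m|)|\nn m|$. The trace-free part of $\nn^{\rm T}\!m\,\nn m$ is then $O(\Sigma)$, so $|I_1|\le C\int\Sigma$. Also
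\begin{equation}\label{null}
|\nn m|^2M=\partial_1(m\times\partial_2m)-\partial_2(m\times\partial_1m)+O(\Sigma).
\end{equation}
Using $\Delta m=\xi-|\nn M|^2M+|\nn N|^2N$ and $M\cdot\Gamma_M=N\cdot\Gamma_N=0$, we find
\[
I_2=-\int\xi\cdot\Gamma+\int|\nn N|^2m\cdot\Gamma-2\int(\nn N:\nn m)\,m\cdot\Gamma_N-\int|\nn m|^2M\cdot\Gamma_N .
\]
In the last integral we insert \eqref{null} and integrate by parts. This yields
\[
I_2\le-\alpha\|\xi\|_2^2+C\sqrt{XD}+C\int\Sigma .
\]
By \eqref{W43} and \eqref{chiH1},
\[
\int\Sigma\le X+(\|\chi\|_4+\|m\|_4)\|\nn m\|_{4/3}\le C(X+\ell)+C\sqrt{(X+D)(X+\ell)} .
\]
Young's inequality and \eqref{coer} now give
\[
\cG'+2c(X+D)\le C(X+\ell)\le C'\cG+C'\ell .
\]
Finally, \eqref{rep} implies $\ell\le Cq^{1/4}(X+D)$, so the last term is absorbed for small $q$.
\end{proof}

\begin{prop}\label{escape}
There are $t_*,\eta_*>0$ with the following property. Let $\bar U$ be a smooth admissible solution on $[t_0,t_1]$, where $t_1-t_0\le t_*$. Let $U$ be the smooth solution starting at $t_0$ from a state with $\deg M=\deg N+1$ and $X+\ell\le\eta\le\eta_*$. As long as $U$ exists in $[t_0,t_1]$, the following holds.
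\begin{enumerate}
\item[(a)] $X(t)\le C(\sqrt\eta+t-t_0)\le q$.
\item[(b)] If $\cG(t)\ge0$, then $\int_{t_0}^t(X+D)\le C\eta$.
\item[(c)] If $\cG(s)<0$, then $U$ is smooth on all of $[t_0,t_1]$, and $\cG(t)\le\cG(s)-c(t-s)^2$ for $s\le t\le t_1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\delta:=\|m\|_2$. While $X\le q$, integration of \eqref{ode} gives
\[
\cG(t)\le C\eta,\qquad \int_{t_0}^t(X+D)\le C\big(\eta+\max\{-\cG(t),0\}\big).
\]
By \eqref{coer} and \eqref{rep}, $-\cG\le C\delta$. The second inequality in \eqref{ode} then gives
\[
\delta(t)\le\sqrt\eta+C\sqrt{(t-t_0)(\eta+\delta(t))},
\]
and so $\delta(t)\le C(\sqrt\eta+t-t_0)$. Since $X\le C(\cG+\ell)\le C(\eta+\delta)$, a continuity argument proves (a) and (b).

Where $\cG<0$, we have $-\cG\le C\ell\le C(X+D)^2$. Hence \eqref{ode} gives $\cG'\le-c\sqrt{-\cG}$, which proves the inequality in (c). In particular $E(m(t))\le4\pi-|\cG(s)|$ for $t\ge s$. Lemma~\ref{H2} with $\mathcal N=\{N(t):t_0\le t\le t_1\}$ and the energy equality bound $\nn^2M$ in $L^2$ of space-time. By (S1) of Appendix~\ref{sA}, there is no blow-up.
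\end{proof}

\begin{lem}\label{limit}
Let $U_k$ be smooth solutions on $[t_0,t_1]$ that satisfy the hypotheses of Proposition~\ref{escape} with the same $\bar U$. A subsequence converges, weakly in $\mathcal V$ at every time, to a weak solution $U$ with
\[
\cE(U(t))+\int_{t_0}^t\cD(U)\le\liminf_k\cE(U_k(t_0)).
\]
If $\sup_k\cG_k(s)<0$ for some $s$, the convergence is smooth on $[s',t_1]$ for every $s'>s$.
\end{lem}

\begin{proof}
The energies are bounded, and the time derivatives are bounded in $L^2(H^{-3})$. This gives weak convergence at every time, and strong convergence of $v_k,F_k,M_k$ in $L^2$ of space-time. Since $\Delta M_k$ is bounded in $L^2(L^1)$, the Aubin--Lions lemma also gives $\nn M_k\to\nn M$ a.e.

The weak limit $\bar\tau$ of $\tau(M_k)$ satisfies $M\cdot\bar\tau=0$ and $M\times\bar\tau=\dir(M\times\nn M)$. Testing the latter with $M\times\varphi$ shows that $\bar\tau=\tau(M)$.

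Only the trace-free part of $\nn^{\rm T}\!M_k\nn M_k$ enters the weak form of \eqref{e1}, and it is bounded by $C|\Psi(M_k)||\nn M_k|$. By \eqref{chiH1}, $\Psi(M_k)$ is bounded in $L^\infty(L^2)\cap L^2(H^1)$, hence in $L^4$ of space-time. So this part is bounded in $L^{4/3}$ and converges weakly to its pointwise limit. Thus $U$ is a weak solution. (See \cite{Kortum} for a general cancellation of this kind.) The energy inequality follows by lower semicontinuity. The last assertion follows from Proposition~\ref{escape}(c), Lemma~\ref{H2} and (S2) of Appendix~\ref{sA}.
\end{proof}

\section{Non-uniqueness at the threshold}\label{s5}

Let $O_\theta$ be the rotation about $e_3$ by the angle $\theta$. For $\tm=O_\theta\Phi-e_3$ one computes
\[
|\tm|^2=\frac{4}{1+|y|^2},\qquad \partial_1\tm_1-\partial_2\tm_2=\frac{4\cos\theta}{(1+|y|^2)^2},
\]
and therefore
\begin{equation}\label{Ibubble}
-\frac12\int_{\R^2}|\tm|^2(\partial_1\tm_1-\partial_2\tm_2)\,dy=-4\pi\cos\theta .
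\end{equation}
Fix $\varphi\in C_c^\infty(B_2)$ with $\varphi=1$ on $B_1$. For small $\lambda>0$ define on $\T^2$
\[
P_\lambda:=\frac{(2\operatorname{Re}\zeta,\ 2\operatorname{Im}\zeta,\ 1-|\zeta|^2)}{1+|\zeta|^2},\qquad \zeta(x):=\frac{\lambda\varphi(x)}{x_1+ix_2}.
\]
This is a smooth map of degree one. It equals $\Phi(x/\lambda)$ on $B_1$, and it is $O(\lambda)$-close to $e_3$ in $C^1$ outside $B_1$. Given an admissible state $\bar U$, put
\begin{equation}\label{data}
U_{\lambda,\theta}:=(u,\,B,\,R\,O_\theta P_\lambda).
\end{equation}
By \eqref{chi}, $\chi=R\,\Psi(P)+O(|m|)$, and $\Psi(P)=0$ on $B_1$. Together with \eqref{expand} and \eqref{Ibubble} this gives, uniformly in $\theta$,
\begin{equation}\label{init}
X\le C\lambda^2|\log\lambda|,\qquad \ell\le C\lambda,\qquad \cG=-4\pi a(0)\lambda\cos\theta+O(\lambda^2|\log\lambda|).
\end{equation}

\begin{proof}[Proof of Theorem \ref{sharp}]
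Let $\bar U$ be the smooth solution with datum $U_0$. For suitable $A$ it is admissible on some interval $[0,t_1]$ with $t_1\le t_*$. Consider the solutions with the data $U_{\lambda,0}$ built on $U_0$. By \eqref{init}, $\cG(0)<0$ for small $\lambda$. By Proposition~\ref{escape} they are smooth on $[0,t_1]$ and satisfy $\cG(t)\le-ct^2$.

Let $\lambda\to0$. Lemma~\ref{limit} gives a weak solution $U$ with $U(0)=U_0$, and the convergence is smooth for $t>0$. Hence $\deg M(t)=\deg N(t)+1$ and $X(t)\le Ct$ for $0<t\le t_1$. By \eqref{Ediff}, $E(M(t))\to E(M_0)+4\pi$ as $t\downarrow0$. After time $t_1$ we continue $U$ by the Struwe solution.
\end{proof}

\section{Blow-up and non-uniqueness for smooth data}\label{s6}

Let $\cH:=H^5\times H^5\times H^6$. We fix $A$ and $d_*\in(0,1)$ such that all smooth states within $\cH$-distance $d_*$ of $U_*$ are admissible and have degree zero. A subscript $*$ on $X,\ell,\cG$ indicates that the reference state is $U_*$.

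Proposition~\ref{escape} leaves open the possibility that a tiny bubble lingers while $\cG\ge0$. We exclude this by replacing the reference solution with better and better ones.

\begin{lem}\label{recenter}
Let $\|\bar U-U_*\|_\cH\le d_*/2$ and $\deg M=1$. Suppose that $X+D\le\sigma$, with $\sigma$ small enough. Then there is a smooth state $\bar U'\in\mathcal V$ such that
\[
\|\bar U'-\bar U\|_\cH\le C\sigma^{1/14},\qquad X'+\ell'\le C\sigma^{15/14},
\]
where $X'$ and $\ell'$ refer to the pair $U,\bar U'$.
\end{lem}

\begin{proof}
By Lemma~\ref{static}, $\ell\le C\sigma^2$ and
\[
\|w\|_{H^1}+\|H\|_{H^1}+\|\chi\|_{H^1}+\|m\|_{W^{1,4/3}}+\|m\|_8\le C\sqrt\sigma .
\]
Let $r:=\sigma^{1/14}$, and write $f_r:=\rho_r*f$ for a standard mollification at scale $r$. Define
\[
\bar U':=(u+w_r,\ B+H_r,\ N'),\qquad N':=\frac{N+m_r}{|N+m_r|},\qquad n:=N'-N .
\]
Since $\|(w_r,H_r,m_r)\|_\cH\le Cr^{-6}\sqrt\sigma=Cr$, the first claim holds.

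We use the estimates
\begin{equation}\label{moll}
\|gf_r-(gf)_r\|_2\le Cr^{1/2}\|\nn g\|_\infty\|f\|_{4/3},\quad \|f-f_r\|_2\le Cr^{1/2}\|\nn f\|_{4/3},\quad \|f_r\|_{H^1}\le Cr^{-2}\|f\|_1 .
\end{equation}
Because $2N\cdot m=-|m|^2$,
\[
|N+m_r|^2-1=2\big(N\cdot m_r-(N\cdot m)_r\big)-(|m|^2)_r+|m_r|^2 .
\]
By \eqref{moll}, the $H^1$ norm of this function is at most $C(\sqrt{r\sigma}+r^{-2}\sigma)\le C\sqrt{r\sigma}$. Hence $\|n-m_r\|_{H^1}\le C\sqrt{r\sigma}$. It follows that $\|M-N'\|_2\le C\sqrt{r\sigma}$ and $\ell'\le C\sigma^2$. Clearly $\|w-w_r\|_2+\|H-H_r\|_2\le Cr\sqrt\sigma$. Finally, applying \eqref{chi} to both $M$ and $N'$ gives
\[
\Psi(M)-\Psi(N')=(\chi-\chi_r)+\big((Lm)_r-Lm_r\big)-L(n-m_r)-(m\times\nn^\perp m)_r+n\times\nn^\perp n .
\]
In $L^2$ the five terms are bounded by constants times $r\sqrt\sigma$, $\sqrt{r\sigma}$, $\sqrt{r\sigma}$, $r^{-2}\sigma$ and $r\sqrt\sigma$, respectively. Thus $X'+\ell'\le Cr\sigma$.
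\end{proof}

\begin{prop}\label{alt}
For every $t_1\in(0,t_*]$ there is $\eta_0>0$ with the following property. If $U$ is a smooth solution on $[0,t_1]$ with $\deg M=1$ and $(X_*+\ell_*)(0)\le\eta_0$, then
\[
\cG_*(t)\le-ct_1^2\qquad\text{for }t_1/2\le t\le t_1 .
\]
\end{prop}

\begin{proof}
Let $\gamma:=1/100$ and $\eta_{j+1}:=\eta_j^{1+\gamma}$. The sum $S:=\sum_j\eta_j^\gamma$ tends to zero with $\eta_0$, and we assume $S\le t_1/4$. We construct times $s_j\le\sum_{i<j}\eta_i^\gamma$ and smooth solutions $\bar U_j$ on $[s_j,t_1]$ such that
\begin{equation}\label{ind}
(X_j+\ell_j)(s_j)\le\eta_j,\qquad \|\bar U_j(t)-U_*\|_\cH\le e^{C_*t}\sum_{i<j}\eta_i^\gamma\le d_*/2 .
\end{equation}
Here the subscript $j$ refers to the pair $U,\bar U_j$, and $C_*$ is the constant in (S3) of Appendix~\ref{sA} for $U_*$. We start with $s_0=0$ and $\bar U_0=U_*$.

Suppose that $\cG_j(s_j+\eta_j^\gamma)\ge0$. By Proposition~\ref{escape}(b) there is $s_{j+1}\in[s_j,s_j+\eta_j^\gamma]$ at which $X_j+D_j\le\sigma:=C\eta_j^{1-\gamma}$. Apply Lemma~\ref{recenter} at this time, and let $\bar U_{j+1}$ be the solution starting from the new state. For small $\eta_0$ we have
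\[
C\sigma^{1/14}\le\eta_j^\gamma,\qquad C\sigma^{15/14}\le\eta_j^{1+\gamma} .
\]
So (S3) gives \eqref{ind} for $j+1$.

The construction cannot go on forever. Otherwise $\|M(s_j)-N_j(s_j)\|_2\to0$. Both sequences are bounded in $C^1$, so their difference would tend to zero uniformly. This is impossible, since their degrees are one and zero.

Hence $\cG_j(s)<0$ for some $j$ and some $s\le t_1/4$. By Proposition~\ref{escape}(c), $\cG_j\le-ct_1^2$ on $[t_1/2,t_1]$. Since $|\cG_j-\cG_*|\le C\|\bar U_j-U_*\|_\cH\le CS$, the claim follows for small $\eta_0$, with $c$ halved.
\end{proof}

We next attach an orientation to the bubble. From now on the reference state is $U_*$, for which $a=1$. Define the vectors
\[
V_i(M):=\int|\nn P|\,\partial_iP\,dx\in\R^3,\qquad i=1,2 .
\]
They depend continuously on $\nn P\in L^2$ and are unchanged by translations and dilations of the plane. If they are linearly independent, let $O(M)\in SO(3)$ be the matrix whose first two columns arise from $V_1,-V_2$ by the Gram--Schmidt process.

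\begin{lem}\label{orient}
There is $q_1\in(0,q]$ such that, for smooth states with $\deg M=1$ and $X_*\le q_1$, the matrix $O(M)$ is defined, and $\cG_*<0$ implies $\tr O(M)>0$.
\end{lem}

\begin{proof}
It suffices to prove both claims along a subsequence of any sequence with $X_k\to0$, where we omit the subscript $*$. Put $\delta_k:=\|m_k\|_2$. By \eqref{expand}, $E(P_k)\to4\pi$.

By Fubini's theorem there is a fundamental square $\Omega_k$ with
\[
\int_{\partial\Omega_k}|\nn P_k|^2\le C,\qquad \int_{\partial\Omega_k}|\tm_k|^2\le C\delta_k^2 .
\]
In particular $\tm_k\to0$ uniformly on $\partial\Omega_k$. Extend $P_k|_{\Omega_k}$ to $\R^2$ by interpolating to $e_3$ in a collar of width $\delta_k$ and projecting to $\Sp$. This adds energy $O(\delta_k)$ and preserves the degree. By (R3) there are $O_k,x_k,\lambda_k$ with
\begin{equation}\label{close}
\big\|\nn\big(P_k-O_k\Phi((\cdot-x_k)/\lambda_k)\big)\big\|_{L^2(\R^2)}\to0 .
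\end{equation}
We may assume $O_k\to O$. A direct computation gives
\[
\int_{\R^2}|\nn\Phi|\,\partial_1\Phi=c_0e_1,\qquad \int_{\R^2}|\nn\Phi|\,\partial_2\Phi=-c_0e_2,\qquad c_0:=\int_{\R^2}\frac{2|\nn\Phi|}{(1+|y|^2)^2}>0 .
\]
Hence $O(M_k)$ is defined for large $k$, and $O(M_k)\to O$.

Now suppose $\cG_k<0$. The energy outside $\Omega_k$ tends to zero. So for each $\rho\ge1$ and large $k$, the ball $B_k^\rho:=B_{\rho\lambda_k}(x_k)$ lies in $\Omega_k$. By \eqref{close}, there are numbers $\e_\rho\to0$ as $\rho\to\infty$ such that $\|\nn\tm_k\|_{L^2(\Omega_k\setminus B_k^\rho)}\le\e_\rho$ for large $k$. Therefore
\[
\big\||\tm_k||\nn\tm_k|\big\|_{4/3}\le\e_\rho\|\tm_k\|_4+C(\rho\lambda_k)^{1/2}.
\]
With one fixed large $\rho$, \eqref{CZ} and the embedding $W^{1,4/3}\subset L^4$ give $\|\tm_k\|_4^2\le C(X_k+\lambda_k)$. Let $I_k^\rho$ be the part of the integral $I_k$ in \eqref{expand} over $B_k^\rho$. For every $\rho$ and large $k$,
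\begin{equation}\label{tail}
|I_k^\rho|\le C\rho\lambda_k,\qquad |I_k-I_k^\rho|\le C\e_\rho\|\tm_k\|_4^2\le C\e_\rho(X_k+\lambda_k).
\end{equation}
By \eqref{expand} and $\cG_k<0$ we have $\frac14X_k\le-I_k$. Thus \eqref{tail} yields $X_k\le C\lambda_k$, and so $\|\tm_k\|_4^4\le C\lambda_k^2$.

The rescaled maps $\tm_k(x_k+\lambda_k\,\cdot)$ are therefore bounded in $L^4$. By \eqref{close}, a subsequence converges in $H^1_{\rm loc}$ to $O\Phi+b-e_3\in L^4(\R^2)$, with $b$ constant. As $O\Phi+b$ takes values in $\Sp$, we get $b=0$. Integrability at infinity forces $Oe_3=e_3$, that is, $O=O_\theta$ for some $\theta$. By \eqref{Ibubble} and \eqref{tail}, $I_k/\lambda_k\to-4\pi\cos\theta$. Since $I_k\le0$, we conclude that $\tr O=1+2\cos\theta\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blow}]
Let $U^\theta$ be the smooth solution with the datum $U_{\lambda,\theta}$ from \eqref{data}, built on $U_*$. We first choose $t_1\le\min\{\e,t_*\}$ small and then $\lambda$ small. By \eqref{init} and Proposition~\ref{escape}(a), we can arrange that Proposition~\ref{alt} applies to these data, and that
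\begin{equation}\label{window}
X_*(t)\le q_1,\qquad |\cE(U^\theta(t))-\cE(U_*)-4\pi|\le1
\end{equation}
as long as $U^\theta$ exists in $[0,t_1]$. The second bound follows from \eqref{Ediff}. Define
\[
\Theta:=\{\theta\in\R/2\pi\mathbb Z:\ U^\theta\text{ is smooth on }[0,t_1]\}.
\]
This set is open by (S3). It contains $0$ by \eqref{init} and Proposition~\ref{escape}(c).

Suppose that $\Theta$ is the whole circle. By (S3) and Lemma~\ref{orient}, the map $(\theta,t)\mapsto O(M^\theta(t))$ is then a homotopy of loops in $SO(3)$. At $t=0$ the loop is $\theta\mapsto O_\theta\,O(M^0(0))$, which represents the non-trivial element of $\pi_1(SO(3))$. At $t=t_1$, by Proposition~\ref{alt} and Lemma~\ref{orient}, it lies in the set $\{\tr O>0\}$. This set consists of the rotations by angles less than $2\pi/3$ and is contractible. We have reached a contradiction.

Hence $\Theta$ has a boundary point $\theta_0\notin\Theta$. Put $U_0:=U_{\lambda,\theta_0}$. Its smooth solution blows up at a time $T_1\le t_1$. If $\nn M$ stayed bounded, then $\|\nn^2M\|_2^2=\|\tau(M)\|_2^2+\|\nn M\|_4^4$ would be integrable up to $T_1$, contrary to (S1). This proves (i).

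Now take $\theta_k\in\Theta$ with $\theta_k\to\theta_0$. By Lemma~\ref{limit}, a subsequence of $U^{\theta_k}$ converges to a Leray--Hopf solution $U$ on $[0,t_1]$ with datum $U_0$. By Proposition~\ref{alt}, the convergence is smooth near $t_1$. So \eqref{window} gives
\[
\cE(U(t_1))\ge\cE(U_0)-2 .
\]
By \eqref{drop}, the Struwe solution has energy at most $\cE(U_0)-4\pi$ at time $t_1$. The two solutions therefore differ. Continuing $U$ after $t_1$ by Theorem~\ref{exist} proves (ii).
\end{proof}

\appendix

\section{Smooth solutions}\label{sA}

We used the following standard facts; compare \cite{KKS,DKS}.
\begin{enumerate}
\item[(S1)] A smooth datum in $\mathcal V$ has a unique smooth solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $\int_0^{T^*}\|\nn^2M\|_2^2\,dt=\infty$.
\item[(S2)] A family of smooth solutions on $[s,t]$ with bounded energy, and with $\nn^2M$ bounded in $L^2$ of space-time, is bounded in every $C^k([s',t]\times\T^2)$ with $s'>s$.
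\item[(S3)] Let $\bar U$ be a smooth solution on a compact interval. There is $C=C(\bar U)$ such that a smooth solution $U$ starting at time $s$ exists and satisfies
\[
\|U(t)-\bar U(t)\|_\cH\le e^{C(t-s)}\|U(s)-\bar U(s)\|_\cH
\]
as long as the right-hand side is less than $1$.
\end{enumerate}

Here is why they hold. Write \eqref{e3} as
\[
M_t=\alpha\Delta M-\beta\dir(M\times\nn M)+\alpha|\nn M|^2M-(v\cdot\nn)M .
\]
This equation is strongly parabolic for every $M\in\R^3$, and the precession term drops out of energy estimates at top order. Galerkin's method thus gives local smooth solutions. The function $|M|^2-1$ solves a linear parabolic equation with zero datum, so it vanishes. The lower-order terms are locally Lipschitz from $\cH$ to the space with one derivative less. The same energy estimate for $U-\bar U$ therefore gives $\frac{d}{dt}\|U-\bar U\|_\cH^2\le C\|U-\bar U\|_\cH^2$ while $\|U-\bar U\|_\cH\le1$.

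Next let $W:=(v,F,\nn M)$ and $k\ge1$. Differentiate the equations up to $k$ times, and test with the corresponding derivatives of $v$, $F$ and $-\Delta M$. Each nonlinear term that does not vanish is bounded by $C\|W\|_{H^{k+1}}$ times the $L^2$ norm of a product of derivatives of $W$. The product has either two factors with at most $k$ derivatives in total, or three factors with at most $k-1$. By the Gagliardo--Nirenberg inequalities, these norms are at most
\[
C\|W\|_4\|W\|_{H^k}^{1/2}\|W\|_{H^{k+1}}^{1/2}\qquad\text{and}\qquad C\|W\|_4^2\|W\|_{H^k},
\]
respectively. Hence
\[
\frac{d}{dt}\|W\|_{H^k}^2+c\|W\|_{H^{k+1}}^2\le C_k(1+\|W\|_4^4)\|W\|_{H^k}^2 .
\]
Since $\|W\|_4^4\le C\|W\|_2^2\|W\|_{H^1}^2$, Gronwall's lemma gives the continuation criterion in (S1), and with it (S3). Induction on $k$ gives (S2).

\section{Proof of the existence theorem}\label{sB}

\paragraph{Step 1} (Local solution): Smooth maps are dense in $H^1(\T^2;\Sp)$ \cite{SchU}. Choose smooth data $U_0^k\to U_0$ in $\mathcal V$, and let $U^k$ be the smooth solutions on their maximal intervals $[0,T_k^*)$. Their time derivatives are bounded in $L^2(H^{-3})$. So $U^k(t)\rightharpoonup U_0$ as $k\to\infty$ and $t\to0$ with $t<T_k^*$. Since $\cE(U^k(t))\le\cE(U_0^k)$, this convergence is strong.

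Hence there is $t_0>0$ with $E(M^k(t)-M_0)\le1$ for large $k$ and $t<\min\{t_0,T_k^*\}$. Lemma~\ref{H2} and (S1) give $T_k^*>t_0$. By (S2), a subsequence converges smoothly on $(0,t_0]$ to a solution. This solution is strongly continuous at $t=0$ and satisfies the energy equality.

\paragraph{Step 2} (Singular times): Continue the solution up to its maximal time $T_1$, and suppose $T_1<\infty$. The weak limit $U(T_1)\in\mathcal V$ exists. If we had
\[
\limsup_{t\uparrow T_1}E(M(t))<E(M(T_1))+4\pi,
\]
then \eqref{split} and Lemma~\ref{H2} would contradict (S1). Together with lower semicontinuity for $v$ and $F$, this proves \eqref{drop}. We restart from $U(T_1)$. Each restart lowers the energy by at least $4\pi$, so there are finitely many. \qed

\end{document}
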